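# Continuity of Transducers and Quantifier Alternation: A Threshold at Level Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a rational function preserves a given level of the quantifier alternation hierarchy under inverse image. This property, known as continuity, was shown to be decidable for the first level and for the union of all levels by Cadilhac, Carton, and Paperman. They asked for a unified decision procedure and conjectured that none covers all varieties.

We prove that continuity for level $n$ of the Straubing–Thérien hierarchy is decidable if and only if $n\le 2$. Undecidability holds already for Mealy machines, and also holds for every dot-depth from three on. The positive side follows from one algorithm, which applies whenever the class of input languages is defined by finitely many identities of $\omega$-terms with regular constraints.

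## 1. Introduction

The star-free languages are graded by the number of quantifier blocks needed to define them in first-order logic. With the order alone, this gives the Straubing–Thérien hierarchy $\mathcal V_1\subsetneq\mathcal V_2\subsetneq\cdots$. With the successor as well, it gives the dot-depth hierarchy $\mathcal B_1\subsetneq \mathcal B_2\subsetneq\cdots$. Both have the class $\mathcal A$ of star-free languages as their union. Running a transducer before evaluating a formula usually raises the level, and it is natural to ask when it does not. A function $f$ is *$(\mathcal V,\mathcal W)$-continuous* if $f^{-1}(L)\in\mathcal V$ for every $L\in\mathcal W$, and *$\mathcal V$-continuous* if this holds with $\mathcal W=\mathcal V$.

Two lines of work lead to this question. First, continuity has been studied by Reutenauer and Schützenberger [RS95] and by Pin and Silva [PS05], and it plays a central role in the circuit complexity of transducers [CKLP15]. Cadilhac, Carton, and Paperman [CCP20] proved it decidable for nine varieties, including $\mathcal V_1$ and $\mathcal A$. They asked how far their separate algorithms can be unified, and proposed $(\mathcal V,\mathcal W)$-continuity for study. They also conjectured that there is no general method, suggesting the Burnside variety $x^2=x^3$ as an undecidable case.

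Second, the corresponding questions on languages have had positive answers. Identities of $\omega$-terms are decidable at every level $\mathcal V_n$ [AKK18], and membership is decidable up to level three [PZ24]. Recent preprints announce the decidability of all levels [Alt, Dot], including separation and covering [Alt]. Our theorems do not depend on these two preprints.

We answer three questions.

- *Is there a uniform algorithm?* A class has a *regular presentation* if it is defined, over each alphabet, by finitely many identities of $\omega$-terms whose variables range over regular languages. We show in Section 3:

  **Theorem 1.1.** *Let $\mathcal V$ have a regular presentation, and let $\mathcal W$ be one of $\mathcal V_n$ $(n\ge2)$, $\mathcal B_n$ $(n\ge1)$, or $\mathcal A$. It is decidable whether a rational function is $(\mathcal V,\mathcal W)$-continuous.*

- *Can continuity be undecidable for a classical variety?* We show in Section 4:

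  **Theorem 1.2.** *Fix $m\ge3$ and $2\le n\le m$. Both $(\mathcal V_m,\mathcal V_n)$-continuity and $(\mathcal B_m,\mathcal B_n)$-continuity are undecidable, even for partial functions computed by Mealy machines.*

- *Where is the boundary?* Together, these results give our main statement:

  **Theorem 1.3.** *For rational functions, $\mathcal V_n$-continuity is decidable if and only if $n\le2$. Moreover, $\mathcal B_n$-continuity is decidable for $n=1$ and undecidable for every $n\ge3$.*

In particular, $\mathcal V_3$ is a variety with decidable membership and undecidable continuity. This confirms the conjecture of [CCP20] that no general method exists. We do not settle their Burnside candidate, nor the case of $\mathcal B_2$.

## 2. Preliminaries

We write $\varepsilon$ for the empty word and $\operatorname{alph}(u)$ for the set of letters of $u$.

**Transducers.** A rational function is a partial function $A^*\to B^*$ given by an unambiguous transducer $\tau$ without useless states. A word $w$ then labels at most one path from a state $p$ to a state $q$, and $\tau_{p,q}(w)$ denotes the output along that path. A *Mealy machine* is a deterministic transducer, with final states, that writes one letter for each letter read.

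**The hierarchies.** Let $\Sigma_n$ be the class of languages defined by first-order sentences with $n$ alternating quantifier blocks, the first existential, using letter predicates and $<$. Let $\Sigma_n^+$ be the class obtained by adding predicates for the successor, the first and last positions, and the empty word. Their Boolean closures are $\mathcal V_n$ and $\mathcal B_n$. We use two standard facts, for which see [PZ19].

- **(H1)** The class $\Sigma_n$ is closed under union, intersection, concatenation, quotients, and inverse nonerasing morphisms. For $n\ge2$, it consists of the finite unions of products $L_0b_1L_1\cdots b_rL_r$, with letters $b_i$ and languages $L_i\in\mathcal V_{n-1}$. The $L_i$ may be taken to be complements of $\Sigma_{n-1}$ languages. The same holds with $\Sigma^+$ and $\mathcal B$ in place of $\Sigma$ and $\mathcal V$.
- **(H2)** For each subalphabet $C$, add to the signature the *alphabetic predicates*, which state that all letters between $x$ and $y$ (or before $x$, after $x$, in the whole word) belong to $C$. Boolean combinations of sentences with $n\ge1$ blocks then define exactly $\mathcal V_{n+1}$ [PS81]. Taking $C=\emptyset$ shows that $\mathcal V_n\subseteq\mathcal B_n\subseteq\mathcal V_{n+1}$.

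**Terms and inequalities.** An *$\omega$-term* is built from letters by products and $\omega$-powers. It has a value under each morphism to a finite monoid, where $x^\omega$ is the idempotent power of $x$. For $L$ regular, we write $u\in L$ if the value of $u$ in the syntactic monoid is accepting. The *$N$th approximant* of $u$ is the word obtained by replacing $\omega$ with $N$. If $L$ is star-free, then $u\in L$ iff all sufficiently large approximants are in $L$.

We write $u=_{\mathcal W}v$ if $u$ and $v$ belong to the same languages of $\mathcal W$. We write $u\le_n v$ if every $\Sigma_n^+$ language containing $u$ contains $v$. The preorder $\le_n$ is compatible with products, $\omega$-powers, and the substitution of nonempty terms for letters. It satisfies:

- **(H3)** For letters $c,d$, we have $c^\omega\le_1c^\omega dc^\omega$. If $y\le_nx$, then $x^\omega\le_{n+1}x^\omega yx^\omega$.

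For the first claim, insert $d$ away from the ends and from the existential witnesses. For the second, factor a high power of $x$ as in (H1), with the $L_i$ complements of $\Sigma_n^+$ languages. Some copy of $x$ far from both ends contains none of the marked letters $b_i$, and it can be replaced by $y$.

**Presentations.** A *scheme* is an identity $u=v$ of $\omega$-terms in variables $x_1,\dots,x_k$, together with regular languages $K_1,\dots,K_k$. Its *instances* are obtained by substituting words $x_i\in K_i$. A *regular presentation* of $\mathcal V$ computes from each alphabet $A$ a finite set of schemes, such that a regular language over $A$ is in $\mathcal V$ iff its syntactic morphism satisfies all their instances.

Every finitely based variety defined by $\omega$-terms has a regular presentation. So do $\mathcal B_1$ and $\mathcal V_2$, by the following results.

**Theorem 2.1** ([Kna83]; [PZ24], see also [PZ26, Section 11]). *Write $e=x^\omega$ and $e'=y^\omega$, and consider*
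$$(eqe're)^\omega(ese'te)^\omega=(eqe're)^\omega\, qe't\,(ese'te)^\omega,\tag{1}$$
$$(eset)^{\omega+1}=(eset)^\omega\, et\,(eset)^\omega.\tag{2}$$
*The class $\mathcal B_1$ is defined by the instances of (1) with $x,y$ nonempty. The class $\mathcal V_2$ is defined by the instances of (1) in which all six words have the same alphabet, together with the instances of (2) in which $\operatorname{alph}(x)=\operatorname{alph}(s)$.*

## 3. Deciding continuity: The generic approach

As in [CCP20], we start from the fact that a function is continuous iff it preserves the defining identities. There are infinitely many instances to check. We group them into finitely many families, and compute in each family one instance that decides all the others.

### 3.1. Parameters and junctions

A *parameter space* is a product $R=R_1\times\cdots\times R_d$ of regular submonoids of $A^*$. Each $R_j$ comes with finitely many morphisms $\gamma\colon R_j\to B^*$, given as rational functions.

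An *expression* is a formal product of letters of $B$ and symbols $\gamma(y_j)$. It has a value at each $y\in R$, and it is *uniform* if the alphabet of this value does not depend on $y$. A *group expression* may also use inverses, and takes its values in the free group $F$ on $B$.

A *junction* is a triple $J=(P,X,Q)$ of words, with $P,Q$ nonempty. It represents the bi-infinite word $\cdots PP\,X\,QQ\cdots$, whose *origin* is at the start of $X$. We write $J\sim J'$ if the two bi-infinite words are equal up to a shift. A *junction expression* is a triple of expressions whose value at every $y\in R$ is a junction.

Reading a junction in both directions from its origin traces a line through the identity in the Cayley tree of $F$. Thus $J\sim J'$ iff some element of $F$ carries the first line to the second, preserving orientation.

**Lemma 3.1.** *An element $C\in F$ carries the oriented line of $(P,X,Q)$ to that of $(P',X',Q')$ iff*
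$$CPC^{-1}\text{ commutes with }P'\quad\text{and}\quad CXQX^{-1}C^{-1}\text{ commutes with }X'Q'X'^{-1}.\tag{3}$$

*Proof.* The first line joins the repelling end of $P$ to the attracting end of $XQX^{-1}$. Nontrivial elements of $F$ that share a fixed end commute. Conversely, commuting elements with positive exponent sums have a common positive power, hence the same attracting and repelling ends. ∎

### 3.2. The Generic Point Lemma: Avoiding accidental coincidences

The proof below combines the matrix method used for Ehrenfeucht's conjecture [AL85] with an argument on large powers, in the spirit of [Bau62]. The closest earlier result is the common witness theorem for conjugacy of rational relations [AMS23].

**Lemma 3.2** (Generic Point Lemma). *Given a parameter space $R$ and a finite set $\mathcal J$ of junction expressions, one can compute $y^*\in R$ such that, for all $J,J'\in\mathcal J$,*
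$$J(y^*)\sim J'(y^*)\quad\Longrightarrow\quad J(y)\sim J'(y)\ \text{ for all }y\in R.$$

*Proof.* Call a pair $(J,J')$ *certified* if some group expression $C$ satisfies (3) at every $y\in R$. We show that the certified pairs can be enumerated, and that there is a point at which only certified pairs are equivalent. By Lemma 3.1, a simultaneous search over points and certificates then finds $y^*$.

*(Step 1: Checking a certificate.)* Embed $F$ in $\mathrm{SL}_2(\mathbb Z)$ by sending the $i$th letter to
$$\begin{pmatrix}1&2\\0&1\end{pmatrix}^{i}\begin{pmatrix}1&0\\2&1\end{pmatrix}^{i}.$$
The entries of $\gamma(y_j)^{\pm1}$, extended by zero outside $R$, are rational series in the word $y_1\#\cdots\#y_d$. Rational series over $\mathbb Z$ are effectively closed under sum and pointwise product, and their equality is decidable. We can thus decide whether (3) holds throughout $R$.

*(Step 2: Dense lists.)* The matrix of a word $w\in B^*$ has positive real eigenvalues. The entries of $w^k$ are therefore *exponential polynomials* in $k$, that is, sums of polynomials multiplied by exponentials with positive bases. We use two properties of such functions in $M$ variables.

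- They form an integral domain, since they are real analytic.
- A nonzero one does not vanish at all integer points of $[N,2N]^M$ when $N$ is large. In one variable, Rolle's theorem bounds the number of zeros in terms of the degrees and the number of bases. The general case follows by induction on $M$.

For $z\in R_j$, let $\rho(z)$ collect the entries of all the matrices $\gamma(z)$. To a list $z_1,\dots,z_s$ in $R_j$, associate the ideal of real polynomials that vanish on $\rho(z_1^*\cdots z_s^*)$. This ideal is prime by the two properties above, and extending the list can only shrink it. Chains of prime ideals in a polynomial ring are finite, so we may fix a list whose ideal no extension shrinks. A polynomial that vanishes on $\rho(z_1^*\cdots z_s^*)$ then vanishes on all of $\rho(R_j)$.

Substitute for $y_j$ the product of *three* copies of $z_1^{k_1}\cdots z_s^{k_s}$, with all exponents independent. Doing this for each $j$ defines a point $y(\mathbf k)\in R$ for $\mathbf k\in\mathbb N^M$. Each expression becomes a formal product of letters and powers $w^{k_i}$. We discard the powers with $w=\varepsilon$.

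*(Step 3: Finitely many candidates for $C$.)* We place *cuts* in the bi-infinite word of $(P,X,Q)$ as follows. We cut at both ends of $X$ and between its formal factors. If $P$ contains a power, we cut every copy of $P$ in the same way. Otherwise $P$ is a constant and we leave the left tail uncut. We treat $Q$ likewise.

Let $\ell\geq1$ be a common multiple of the lengths of all the words $w$ and all the constant words $P,Q$. Every stretch without an interior cut has period $\ell$.

Let $\mathbf k\in[N,2N]^M$, and suppose that $J\sim J'$ at $y(\mathbf k)$. We claim that the two words can be superposed so that a cut of $J$ is within distance $\ell$ of a cut of $J'$, each at distance $O(N)$ from its own origin. The implied constant does not depend on $N$ or $\mathbf k$.

If the common word has period $\ell$, we bring the origins within distance $\ell$ and are done. Suppose it does not. We first arrange that the origins are at distance $O(N)$.

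- If the word is periodic, it has period $|P|=O(N)$, and we shift by a multiple of $|P|$.
- Otherwise, let $\pi$ be the least period of its left tail, and consider the longest left-infinite prefix of period $\pi$. By the theorem of Fine and Wilf, this prefix ends between the origin of $J$ and position $|X|+|Q|+\pi=O(N)$. The same holds for $J'$, so the origins are already at distance $O(N)$.

There are two different letters at distance $\ell$. Since the tails have periods $O(N)$, such a pair occurs within $O(N)$ of the origins. Both $J$ and $J'$ have a cut between these two letters, which proves the claim.

In the Cayley tree, a cut of $J$ is at a vertex of the form $P^{-t}P_0$, $X_0$, or $XQ^tQ_0$, where $P_0,X_0,Q_0$ are formal prefixes of $P,X,Q$. A tail is cut only if the word repeated in it has length at least $N$. Hence $t$ is bounded for the cuts of the claim. If $D,D'$ are the vertices of these two cuts, then (3) holds for some $C=D'cD^{-1}$, with $c\in F$ of length at most $\ell$. Thus $C$ is the value at $\mathbf k$ of a formal product taken from a finite set of *candidates*, independent of $N$.

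*(Step 4: From candidates to certificates.)* Suppose that a candidate satisfies (3) for every $\mathbf k\in\mathbb N^M$. It involves two formal prefixes. For each $j$, we can therefore choose one of the three copies of the list inside which neither prefix ends. Set the exponents of the other two copies to zero. Each symbol $\gamma(y_j)$ that was only partly included in a prefix is now included entirely or not at all. The candidate thus becomes a group expression.

This group expression satisfies (3) when each $y_j$ ranges over its set $z_1^*\cdots z_s^*$. By Step 2, applied to one coordinate at a time, it satisfies (3) throughout $R$. The pair is then certified.

Consequently, for each uncertified pair and each of its candidates, some entry of the matrix equations (3) gives a nonzero exponential polynomial in $\mathbf k$. The product of these finitely many functions is nonzero at some integer point $\mathbf k$ of a large box $[N,2N]^M$. By Step 3, no uncertified pair is equivalent at $y(\mathbf k)$. ∎

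### 3.3. The Transfer Lemma: One instance decides a family

For the rest of this section, $\mathcal W$ is one of $\mathcal B_n$, $\mathcal V_{n+1}$, or $\mathcal A$, with $n\ge1$.

A nonerasing morphism $\lambda$ on $T^*$ is *locally decodable* on $S\subseteq T^*$ if there is an $r$ with the following property. For $\sigma\in S$, the radius-$r$ neighborhood of a position of $\lambda(\sigma)$ determines the letter $t$ that produced it and its offset in $\lambda(t)$. The next lemma is a standard interpretation argument, related to the treatment of the successor in [Str85].

**Lemma 3.3.** *Let $\lambda,\mu$ be nonerasing morphisms on $T^*$, with $\lambda$ locally decodable on $S$. If $\mathcal W=\mathcal V_{n+1}$, assume also that $\operatorname{alph}(\lambda(t))=\operatorname{alph}(\mu(t))$ for all $t\in T$. For each $L\in\mathcal W$, there is $L'\in\mathcal W$ such that $\mu(\sigma)\in L\Leftrightarrow\lambda(\sigma)\in L'$ for all $\sigma\in S$.*

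*Proof.* We translate a formula for $L$, using the signature of (H2) in the case of $\mathcal V_{n+1}$. A position in an occurrence of $\mu(t)$ is represented by the first position $x$ of the corresponding $\lambda(t)$. The finitely many choices of $t$ and of the offset are handled by disjunctions or conjunctions.

That $x$ starts an occurrence of $\lambda(t)$ is a test on a bounded neighborhood of $x$. Letters, order, successor, and endpoints translate to Boolean combinations of atomic tests on positions $x+i$, with $i$ constant. So do the alphabetic predicates, since the complete factors involved have the same alphabets under $\lambda$ and $\mu$, and the incomplete ones are determined by the offsets. Each such test can be written both existentially and universally with the successor. No quantifier block is added. ∎

**Lemma 3.4.** *The relation $=_{\mathcal W}$ on $\omega$-terms is decidable.*

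*Proof.* This is proved in [AKK18] for the classes $\mathcal V_n$, and in [McC01] for $\mathcal A$. For $\mathcal B_n$, let $\lambda$ send the $i$th letter to $10^i$. We claim that $u=_{\mathcal B_n}v$ iff $\lambda(u)=_{\mathcal V_{n+1}}\lambda(v)$.

On the image of $\lambda$, each alphabetic predicate is trivial or local. By (H2), every $\mathcal V_{n+1}$ language agrees there with a $\mathcal B_n$ language, which gives one direction. The other follows from Lemma 3.3, with $\mu$ the identity, and from $\mathcal B_n\subseteq\mathcal V_{n+1}$. ∎

**Lemma 3.5** (Transfer Lemma). *Let $U,U'$ be $\omega$-terms over uniform expressions on $R$. One can compute $y^*\in R$ such that $U(y^*)=_{\mathcal W}U'(y^*)$ implies $U(y)=_{\mathcal W}U'(y)$ for all $y\in R$.*

*Proof.* Delete the subterms whose value is empty. By uniformity, these do not depend on $y$. Add $\natural^\omega$ at both ends of both terms, where $\natural$ is a new letter. This does not affect equality in $\mathcal W$, since formulas can be relativized to the positions not carrying $\natural$.

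Replace every $\omega$-power except the innermost ones by an $N$th power. The term $U$ becomes
$$P_0^\omega X_1P_1^\omega\cdots X_rP_r^\omega,\qquad P_0=P_r=\natural,\tag{4}$$
and similarly for $U'$. The triples $(P_{i-1},X_i,P_i)$ and $(P_i,\varepsilon,P_i)$ that occur form a finite set $\mathcal J$, which is the same for all $N\ge2$. Take $y^*$ from the Generic Point Lemma, and let $y\in R$.

*(Step 1: Tokens.)* We choose a finite word, called a *token*, for each $\sim$-class of junctions. For a periodic class, it is a primitive word $p$ such that $(p,\varepsilon,p)$ is in the class. For a nonperiodic class whose tails have tokens $p$ and $q$, it is a word $t$ that starts with $p$ and ends with $q$, such that $(p,t,q)$ is in the class. In both cases, the token has the same alphabet as the bi-infinite word.

Evaluate (4) at any point of $R$. Let $p_i$ and $t_i$ be the tokens of $(P_i,\varepsilon,P_i)$ and $(P_{i-1},X_i,P_i)$. Then (4) is equal in $\mathcal A$ to
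$$p_0^\omega t_1p_1^\omega\cdots t_rp_r^\omega.\tag{5}$$
Indeed, $p_i$ is conjugate to the primitive root of $P_i$, so $P_i^\omega=_{\mathcal A}u_ip_i^\omega v_i$ for some words $u_i,v_i$ that complete the periods at both ends. It remains to see that $(p,x,q)\sim(p,x',q)$ implies $p^\omega xq^\omega=_{\mathcal A}p^\omega x'q^\omega$ when $p,q$ are primitive. By primitivity, the shift aligns the copies of $p$ far to the left and the copies of $q$ far to the right. Hence $p^axq^b=p^{a'}x'q^{b'}$ for some exponents, as required.

*(Step 2: Two morphisms.)* Let $T$ be the set of classes of the $J(y^*)$, for $J\in\mathcal J$. Let $\lambda$ send the class of $J(y^*)$ to its token, and let $\mu$ send it to the token of $J(y)$. The map $\mu$ is well defined by the choice of $y^*$. By uniformity, $\lambda$ and $\mu$ give words with the same alphabets.

Let $\sigma_N\in T^*$ be the sequence of classes in (5) at $y^*$, with each $\omega$ replaced by $N$. Define $\sigma'_N$ from $U'$ in the same way. In any fixed finite aperiodic monoid and for $N$ large, $\lambda(\sigma_N)$ has the value of $U(y^*)$, and $\mu(\sigma_N)$ has the value of $U(y)$. The same holds for $\sigma'_N$ and $U'$.

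*(Step 3: Local decoding.)* Let $\Omega$ consist of all shifts of the bi-infinite words of $T$. Each point of $\Omega$ has a canonical factorization into tokens. For a periodic word, it is unique by primitivity. For a nonperiodic word, it is $\cdots pp\,t\,qq\cdots$, whose placement is unique because no shift fixes the word.

Every sequence in $\Omega$ has a subsequence that is constant, or that runs off along one tail and converges to a periodic point of $\Omega$. In the latter case, the factorizations converge too. Hence $\Omega$ is compact, and the class and offset at position zero are a continuous function on $\Omega$. They therefore depend only on a window of some fixed radius.

In $\sigma_N$ and $\sigma_N'$, each nonperiodic class has at least $N$ copies of the appropriate periodic class on each side. Thus $\lambda$ is locally decodable on the set of all $\sigma_N,\sigma'_N$ with $N$ large.

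Finally, let $L\in\mathcal W$, and take $L'$ from Lemma 3.3. If $U(y^*)=_{\mathcal W}U'(y^*)$, then
$$U(y)\in L\iff U(y^*)\in L'\iff U'(y^*)\in L'\iff U'(y)\in L.\qquad∎$$

### 3.4. Deciding continuity for regular presentations

*Proof of Theorem 1.1.* Let $\tau$ be given. We first check that its domain is in $\mathcal V$, by testing the schemes in its syntactic monoid. We then add two unconstrained variables to each scheme, as left and right contexts. Now $\tau$ is continuous iff, for every instance $u=v$ and every $L\in\mathcal W$,
$$u\in\tau^{-1}(L)\iff v\in\tau^{-1}(L).\tag{6}$$
This is the principle of the Preservation Lemma of [CCP20].

*(Step 1: Evaluating terms.)* The *type* of a word $w$ records the pairs $(p,q)$ for which $\tau_{p,q}(w)$ is defined, and the alphabets of these outputs. There are finitely many types, and each defines a regular language. Splitting the constraints, we may assume that each variable has a fixed type. This determines whether $u$ and $v$ are in the domain, and we discard the schemes for which they are not.

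The outputs on $u$ and $v$ are then given, up to equality in $\mathcal A$, by computable $\omega$-terms over $B$ and the symbols $\tau_{p,q}(x_i)$. To see this, proceed by induction. For a product, the types determine the unique intermediate state. For a power $t^\omega$, choose $z=t^k$ with an idempotent transition relation. If $z$ leads from $p$ to $q$, there is a state $r$ such that $z$ leads from $p$ to $r$, from $r$ to $r$, and from $r$ to $q$. By unambiguity,
$$\tau_{p,q}(t^\omega)=_{\mathcal A}\tau_{p,r}(z)\,\tau_{r,r}(z)^\omega\,\tau_{r,q}(z).$$

*(Step 2: Parametrizing the variables.)* For a variable $x_i$, form the product of an automaton for its constraint with one copy of $\tau$ for each pair $(p,q)$ in its type. That copy starts in $p$ and accepts in $q$. Every accepting path of the product is a simple path with a closed path inserted at each state. The constraint is therefore a finite union of languages
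$$R_0a_1R_1\cdots a_sR_s,$$
where $R_j$ is the monoid of labels of closed paths at the $j$th state.

Each copy of $\tau$ defines a morphism on $R_j$. On such a language, every $\tau_{p,q}(x_i)$ is thus an expression. It is uniform because the type is fixed.

Choosing one such language for each variable reduces (6) to finitely many statements of the form "$U(y)=_{\mathcal W}U'(y)$ for all $y\in R$." The Transfer Lemma and Lemma 3.4 decide each of them. ∎

## 4. Undecidability from level three on

Fix $m\ge3$ and $2\le n\le m$. Our machine reads a sequence of red and blue blocks. It applies a morphism $g$ to the first red block, and a morphism $h$ to all the others.

Some red blocks are so similar to blue ones that a $\Sigma_m$ formula cannot tell whether it has found the first. Continuity then requires the image of such a block under $g$ to lie below its image under $h$ for $\le_n$. We arrange that this holds for all these blocks iff a given Turing machine does not halt.

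### 4.1. A problem on embeddings

A *system* consists of morphisms $\alpha,\beta\colon\Theta^*\to\{0,1\}^*$ and nonempty binary words $p,q,b$. We require $|\alpha(\theta)|=|\beta(\theta)|$ for all $\theta\in\Theta$, and also $|p|=|q|$ and $p\neq q$. A *solution* is a pair $(i,w)\in\mathbb N\times\Theta^*$ such that
$$p\,b^i\,\alpha(w)=\beta(w)\,q\,b^i.$$

**Lemma 4.1.** *It is undecidable whether a system has a solution.*

*Proof.* Take a Turing machine with a one-way infinite tape, which erases its tape and returns to the first cell before halting. Its moves are length-preserving rewriting rules on configurations. It halts on blank input iff $q_0\square^i$ rewrites to $q_f\square^i$ for some $i$, where $q_0\ne q_f$ are its initial and halting states.

Let $\Theta$ consist of the rules $(l,r)$ and of the pairs $(a,a)$, where $a$ is a configuration symbol or a new separator $\ddagger$. Let $\beta$ and $\alpha$ be the first and second projections. Put $p=\ddagger q_0$, $q=\ddagger q_f$, and $b=\square$. Cutting the equation at the separators gives
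$$q_0\square^i=\beta(w_1),\qquad \alpha(w_k)=\beta(w_{k+1})\ \ (k<r),\qquad\alpha(w_r)=q_f\square^i.$$
These equations describe a derivation, and every derivation yields such equations. Finally, apply a binary code of fixed length. ∎

Order $\Gamma=\{\bot,0,1,\top\}$ so that $\bot$ is least, $\top$ is greatest, and $0,1$ are incomparable. For $u,v\in\Gamma^*$, write $u\sqsubseteq v$ if some subsequence of $v$ dominates $u$ letter by letter. Let $\delta$ be the morphism $0\mapsto1\top$, $1\mapsto0\top$. For a triple $z=(i,w,j)\in\mathbb N\times\Theta^*\times\mathbb N$, put
$$P_z=p\,b^i\alpha(w)\,0,\qquad Q_z=\delta\big(\beta(w)\,q\,b^j\big).$$
Call $z$ *safe* if $P_z\sqsubseteq Q_z$ or $j<i$.

**Lemma 4.2.** *The triple $(i,w,j)$ is unsafe iff $i=j$ and $(i,w)$ is a solution.*

*Proof.* Assume $j\ge i$. Put $u=pb^i\alpha(w)$ and $v=\beta(w)qb^j$, so that $|u|\le|v|$.

If $|u|<|v|$, the word $u0$ embeds in the letters $\top$ of $\delta(v)$. If the lengths are equal and $u,v$ differ at position $k$, send the $k$th letter of $u$ to the letter just before the $k$th $\top$, and the other letters of $u0$ to the letters $\top$.

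If $u=v$, then $i=j$. By induction, an embedding sends the $k$th letter of $u$ to the $k$th $\top$ or beyond. This leaves no room for the final $0$. ∎

The disjunction in the definition of safety is essential, since universal versions of the Post embedding problem are decidable [KS15]. Comparing the final length with the initial one, so as to exclude errors in one direction, is a familiar device for lossy machines [May03].

### 4.2. The Encoding Lemma: From embeddings to inequalities

In the terms of this section, **each displayed letter $a$ of the output alphabet stands for $c^\omega ac^\omega$**, where $c$ is a fixed letter. These terms all begin and end with $c^\omega$, so an extra $c$ next to one of them has no effect in $\mathcal A$.

We start with a variant of the usual witnesses for the strictness of the hierarchies [BK78]. Put $s_1=c$ and $t_1=d$. With a new letter $\#_k$ and $e_k=(t_k\#_k)^\omega$, put
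$$s_{k+1}=e_k\,t_k\#_k\,e_k,\qquad t_{k+1}=e_k\,s_k\#_k\,e_k.$$
Let $\varphi_1$ say that $d$ occurs. Let $\varphi_{k+1}$ say that the factor between some two consecutive occurrences of $\#_k$ fails $\varphi_k$. Induction, using (H3) and $s_{k+1}=_{\mathcal A}e_k$, shows that:

- $s_k\le_kt_k$;
- $\varphi_k$ is a $\Sigma_k$ sentence, true of $t_k$ and false of $s_k$, and likewise of their approximants;
- $s_k$ and $t_k$ have the same *shape*, meaning that their parse trees differ only in the letters at the leaves.

Write $s=s_n$ and $t=t_n$, and take four new letters $\circ,\bullet,\diamond,\dagger$. We encode $\Gamma$ by the *cells*
$$[\bot]=s\circ s\,\bullet,\qquad[0]=t\circ s\,\bullet,\qquad[1]=s\circ t\,\bullet,\qquad[\top]=t\circ t\,\bullet,$$
and define
$$Z=[\bot]^\omega,\qquad\langle a_1\cdots a_r\rangle=Z[a_1]Z\cdots[a_r]Z,\qquad T=\langle\top\rangle^\omega,\qquad G=(Z\diamond Z\,\dagger)^\omega.$$
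In $\mathcal A$, we have $\langle u\rangle\langle v\rangle=\langle uv\rangle$ and $\langle\bot\rangle=\langle\varepsilon\rangle=Z$. Finally, for $z=(i,w,j)$, put
$$\mathrm{low}_z=G\ \langle P_z\rangle\diamond\langle0^{j+1}\rangle\dagger G,\qquad \mathrm{high}_z=G\ T\diamond\langle0^i\rangle\dagger G\ \langle Q_z\rangle\diamond T\dagger G.$$
We call a factor $X\diamond Y$ delimited by letters $\dagger$ a *record* with *fields* $X,Y$. Let $z_0=(0,\varepsilon,0)$.

**Lemma 4.3** (Encoding Lemma).

1. *If $z$ is safe, then $\mathrm{low}_z\le_n\mathrm{high}_z$.*
2. *If $z$ is unsafe, there is a $\Sigma_n$ sentence $\psi$ with the following property. An $\omega$-term built from $\mathrm{low}_z$, $\mathrm{high}_z$, $\mathrm{low}_{z_0}$, $\mathrm{high}_{z_0}$ satisfies $\psi$ iff it uses $\mathrm{low}_z$.*

*Proof.* *(Point 1.)* If $u\sqsubseteq v$, then $\langle u\rangle\le_n\langle v\rangle$: insert letters $\bot$ in $u$ and compare cell by cell. Similarly, $Z\le_n\langle u\rangle\le_nT$ for every $u$. Thus the displayed record of $\mathrm{low}_z$ is below the first displayed record of $\mathrm{high}_z$ if $j<i$, and below the second if $P_z\sqsubseteq Q_z$. The remaining record $X\diamond Y$ can be inserted, since
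$$G=_{\mathcal A}G\ Z\diamond Z\dagger G\ \le_n\ G\ X\diamond Y\dagger G.$$

*(Point 2.)* Let $\psi$ say that some record has a subsequence of cells dominating $P_z$ in its first field, and one dominating $0^{j+1}$ in its second field. The sentence guesses the delimiters of the record and of these cells. It checks with universal quantifiers that matching delimiters are consecutive, and it applies $\varphi_n$ to the appropriate half of each cell. As $n\ge2$, it is a $\Sigma_n$ sentence.

The displayed record of $\mathrm{low}_z$ is a witness. No other record is:

- the records of $G$ contain only cells $[\bot]$;
- the records $T\diamond\langle0^i\rangle$ and $T\diamond Z$ fail on the second field, since $i=j$;
- the records $\langle Q_z\rangle\diamond T$ and $\langle Q_{z_0}\rangle\diamond T$ fail on the first field, since $P_z\not\sqsubseteq Q_z$ and $Q_{z_0}$ is a factor of $Q_z$;
- the record of $\mathrm{low}_{z_0}$ fails because $|P_z|>|P_{z_0}|$, as equality would turn the solution into $p=q$. ∎

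### 4.3. The machine

**A common shape.** Consider the following seven rows.

| Row | Occurs | Low | High |
|---|---|---|---|
| 1 | once | $G\ \langle\bot\rangle^\omega\ c\ \langle p\rangle$ | $G\ T\diamond\langle\varepsilon\rangle$ |
| 2 | $i$ times | $\langle b\rangle$ | $\langle0\rangle$ |
| 3 | once | $c\ (Z\,c\,Z\,c)^\omega$ | $\dagger\ G$ |
| 4 | once per letter $\theta$ of $w$ | $\langle\alpha(\theta)\rangle$ | $\langle\delta(\beta(\theta))\rangle$ |
| 5 | once | $\langle0\rangle\diamond\langle0\rangle$ | $\langle\delta(q)\rangle\ c\ \langle\varepsilon\rangle$ |
| 6 | $j$ times | $\langle0\rangle$ | $\langle\delta(b)\rangle$ |
| 7 | once | $c\ \langle\bot\rangle^\omega\dagger G$ | $\diamond\ T\dagger G$ |

The products of the last two columns are equal in $\mathcal A$ to $\mathrm{low}_z$ and $\mathrm{high}_z$. After padding with $\bot$ inside the angle brackets, the two entries of each row have the same shape. Each row is then a single term over pairs of letters. Call these terms $E_1,E_2,E_3,E_{4,\theta},E_5,E_6,E_7$, and form
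$$E_1\,E_2^*\,E_3\,\Big(\sum_{\theta\in\Theta}E_{4,\theta}\Big)^*E_5\,E_6^*\,E_7.\tag{7}$$

**Blocks.** Let $\Delta$ be a fresh copy of the alphabet of $s_{m-1}$ and $t_{m-1}$. From the inside out, replace each power $X^\omega$ in (7) by
$$\lceil\ (\Delta\,X)^*\ \rceil,$$
where the two brackets are new letters. This includes the powers hidden in the padding convention.

Now give every occurrence of a letter in the resulting regular expression its own name. These names form the input alphabet $A$, and the words denoted by the expression are the *blocks*. Define letter-to-letter morphisms $g$ and $h$ on $A^*$ as follows. On a letter that comes from a pair, they return its low and high components. On all other letters, both return $c$.

An expression without repeated letters denotes a local language, that is, one determined by first letters, last letters, and factors of length two [BP96]. The set of blocks and the set of sequences of blocks are thus in $\mathcal V_2\subseteq\Sigma_m$. A block starts with the opening bracket of its first $G$ and ends with the closing bracket of its last $G$, and these letters occur nowhere else in it. Hence any block that occurs as a factor of a sequence of blocks is one of its members.

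**Colors.** A *loop* is a factor running from an opening bracket to the next occurrence of the matching closing bracket. Its *label* is the word spelled by its own copy of $\Delta$, so the length of the label is the number of iterations. A loop is *blue* if its label satisfies $\varphi_{m-1}$, and *red* otherwise.

Let $D$ be the set of sequences of blocks in which no block has loops of both colors. Let $\mathrm{Red}$ and $\mathrm{Blue}$ be the sets of blocks whose *initial loop*, the one opened by the first letter, has the given color. That two positions delimit a loop is a universal statement, and its color is given by a relativization of $\varphi_{m-1}$ or of its negation. Hence
$$D\in\mathcal V_m,\qquad\mathrm{Red},\,\mathrm{Blue}\in\Sigma_m.$$

**The function.** Let $f$ have domain $D$. It applies $g$ to the first red block, if there is one, and $h$ to every other block.

The color of a block is known at the end of its initial loop, and $g$ and $h$ agree on that loop. Thus $f$ is computed by a Mealy machine, which can be constructed from the system.

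### 4.4. No solution implies continuity

**Proposition 4.4.** *If the system has no solution, then $f$ is both $(\mathcal V_m,\mathcal V_n)$-continuous and $(\mathcal B_m,\mathcal B_n)$-continuous.*

*Proof.* We prove the first statement. The second is obtained by reading $\Sigma^+$ and $\mathcal B$ throughout.

Since $D\in\mathcal V_m$, it suffices by (H1) to show that $f^{-1}(L)\in\mathcal V_m$ for $L=L_0b_1L_1\cdots b_rL_r$, with $L_i\in\mathcal V_{n-1}$. Let $\eta$ be the product of the syntactic morphisms of the $L_i$. All the languages that it recognizes are in $\mathcal V_{n-1}$.

A *profile* of a word $v$ is a tuple $(\eta(v_0),a_1,\eta(v_1),\dots,a_k,\eta(v_k))$ with $k\le r$ and $v=v_0a_1v_1\cdots a_kv_k$. We call the $a_i$ the *marked letters*. The words with a given profile form a $\Sigma_n$ language. Having the same set of profiles is a congruence of finite index with star-free classes, so its quotient $M$ is aperiodic. Choose $N\geq 1$ such that $x^N=x^{N+1}$ in $M$.

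A *defect* is a red loop whose label is shorter than $N$. Having a defect is a $\Sigma_2$ property. As $m\ge3$, the set $Y$ of words without defects is in $\Sigma_m$.

**Fact 4.5.** *Let $x\in Y$ be a block all of whose loops are red. Every profile of $g(x)$ is a profile of $h(x)$. In particular, $\eta(g(x))=\eta(h(x))$.*

Indeed, let $z$ record how $x$ iterates the three stars of (7). Every loop of $x$ has at least $N$ iterations, and the images of brackets and labels are absorbed by adjacent powers of $c$. By induction on the nesting of loops, $g(x)$ and $h(x)$ have the values of $\mathrm{low}_z$ and $\mathrm{high}_z$ in $M$. The triple $z$ is safe by Lemma 4.2, so the Encoding Lemma gives the Fact.

Split $D$ into three parts:
$$D_0=D\setminus A^*\,\mathrm{Red}\,A^*,\qquad D_2=D\cap(A^*\,\mathrm{Red}\cap Y)A^*,\qquad D_1=D\setminus(D_0\cup D_2).$$
All three are in $\mathcal V_m$. We show that $f^{-1}(L)$ agrees with a $\Sigma_m$ language on each of them.

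*(Case 0: There is no red block.)* On $D_0$, the language $f^{-1}(L)$ agrees with $h^{-1}(L)$.

*(Case 1: The first red block has a defect.)* A word of $D_1$ has exactly one factorization $uxv$ with $u\in Y$ and $x\in\mathrm{Red}$, and $x$ is then its first red block. On $D_1$, the language $f^{-1}(L)$ therefore agrees with
$$\{uxv\mid u\in Y,\ x\in\mathrm{Red},\ h(u)g(x)h(v)\in L\}.$$
Guessing a profile for each of the three images writes this set as a finite union of products of $\Sigma_m$ languages.

*(Case 2: The first red block has no defect.)* Let $L'$ consist of the words $u_0x_1u_1\cdots x_ku_k$, with $k\le r+1$ and the $x_i$ blocks, for which there is an index $l$ such that:

- $x_1,\dots,x_{l-1}\in\mathrm{Blue}$ and $x_l\in\mathrm{Red}\cap Y$;
- applying $g$ to $x_l$ and $h$ everywhere else gives a word of $L$, witnessed by a factorization whose marked letters all lie in the images of the $x_i$.

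Guessing each $\eta(h(u_i))$ and a profile for the image of each $x_i$ shows that $L'\in\Sigma_m$.

Let $u\in D_2$. If $f(u)\in L$, select the first red block and the blocks that produce the marked letters. This shows that $u\in L'$.

Conversely, suppose that $u\in L'$, and let $x$ be its first red block. If $x$ is the selected block $x_l$, then $f(u)\in L$. Otherwise, $x$ precedes $x_l$ and is none of the blue blocks $x_1,\dots,x_{l-1}$. It thus lies inside some $u_i$, and its image contains no marked letter. By Fact 4.5, we may replace $g(x_l)$ by $h(x_l)$, keeping the same profile. Since $x$ has no defect, we may also replace $h(x)$ by $g(x)$, keeping the same value under $\eta$. The resulting word is still in $L$, and it is $f(u)$. ∎

### 4.5. A solution implies noncontinuity

**Proposition 4.6.** *If the system has a solution, then $f^{-1}(L)\notin\mathcal B_m$ for some $L\in\Sigma_n$.*

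*Proof.* For any triple $z$, we define an $\omega$-term $x_z$ over $A$. Expand the three stars of (7) according to $z$. Then, from the inside out, fill each loop $\lceil(\Delta X)^*\rceil$ with the term obtained from $s_{m-1}$ by replacing every letter $a$ with $aX$. Here $a$ is taken in that loop's copy of $\Delta$, and $X$ is the body already constructed. Define $x'_z$ in the same way from $t_{m-1}$.

The approximants of $x_z$ are blocks with only red loops, and those of $x'_z$ are blocks with only blue loops. Since $s_{m-1}\le_{m-1}t_{m-1}$, induction on the nesting gives
$$x_z\le_{m-1}x'_z,\qquad g(x_z)=_{\mathcal A}\mathrm{low}_z,\qquad h(x_z)=_{\mathcal A}h(x'_z)=_{\mathcal A}\mathrm{high}_z.$$

Now take $z$ unsafe, which is possible by Lemma 4.2, and put
$$e=(x'_zx'_{z_0})^\omega,\qquad u=e\,x_zx'_{z_0}\,e,\qquad v=e\,x'_zx_{z_0}\,e.$$
By (H3), $e\le_mu$ and $e\le_mv$. Therefore
$$(uv)^\omega=e\,(uv)^\omega e\ \le_m\ v\,(uv)^\omega u=_{\mathcal A}(vu)^\omega.$$
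By symmetry, $(uv)^\omega=_{\mathcal B_m}(vu)^\omega$.

The approximants of both terms are in $D$. The first red block of $(uv)^\omega$ is $x_z$, so its image under $f$ uses $\mathrm{low}_z$. The first red block of $(vu)^\omega$ is $x_{z_0}$, so its image uses only $\mathrm{low}_{z_0}$, $\mathrm{high}_{z_0}$, and $\mathrm{high}_z$.

Let $L$ be defined by the sentence $\psi$ of the Encoding Lemma. Then $f^{-1}(L)$ contains all large approximants of $(uv)^\omega$ and no large approximant of $(vu)^\omega$. Hence $f^{-1}(L)\notin\mathcal B_m$. ∎

*Proof of Theorem 1.2.* We have $\Sigma_n\subseteq\mathcal V_n\subseteq\mathcal B_n$ and $\mathcal V_m\subseteq\mathcal B_m$. By Propositions 4.4 and 4.6, each of the two continuity properties holds iff the system has no solution. This is undecidable by Lemma 4.1. ∎

*Proof of Theorem 1.3.* The case of $\mathcal V_1$ is decided in [CCP20]. The cases of $\mathcal B_1$ and $\mathcal V_2$ follow from Theorems 1.1 and 2.1. For $n\ge3$, apply Theorem 1.2 with $m=n$. ∎

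**Remark 4.7.** Since $D\in\mathcal V_m$, sending all the words outside $D$ to $\varepsilon$ does not affect continuity. The problems of Theorem 1.2 are thus also undecidable for total rational functions.

## 5. Discussion

Continuity is now classified along the whole Straubing–Thérien hierarchy. When membership in $\mathcal V_n$ is decidable, a failure of continuity can be found by enumerating the languages of $\mathcal V_n$. Our reduction therefore shows that $\mathcal V_3$-continuity is $\Pi^0_1$-complete, and that no computable function of the transducer bounds the size of a language witnessing a failure. Theorems 1.1 and 1.2 also imply that no level from three on, in either hierarchy, has a regular presentation.

Two cases remain. The first is dot-depth two, which lies between $\mathcal V_2$ and $\mathcal V_3$. Our reduction needs the absence of defects to be a $\Sigma_m$ property, and this uses $m\ge3$. A regular presentation of $\mathcal B_2$ would give decidability by Theorem 1.1.

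The second is the Burnside variety $x^2=x^3$. Theorem 1.1 covers it as the class of input languages, but our methods do not apply when it is also the class of output languages.
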